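\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Optimal bounds on the circular chromatic number of Mycielskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mycielskian $M(G)$ of a graph $G$ has chromatic number $\chi(G)+1$, so its
circular chromatic number is larger than $\chi(G)$. Chang, Huang and Zhu asked
whether it can be smaller than $\chi(G)+\frac12$. We show that it can, and that
for every value $\chi(G)\geq 4$ it comes arbitrarily close to $\chi(G)$. More
generally, for all $k\geq 3$ and $t\geq 1$ we determine the infimum of
$\chi_c(M^t(G))$ over the $k$-chromatic graphs $G$. It is $k+t$ if $k=3$ and $t$
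is odd, and $k+t-1$ in all other cases. The colorings are obtained by keeping the
roots fixed while the other vertices rotate past them.

We also prove that every rational number $r\geq 9$ is the circular chromatic
number of a Mycielskian, with an analogous result for each iterate.
\end{abstract}

\section{Introduction}

\subsection{Circular colorings, notation}
Graphs are finite and simple, and $[t]=\{1,\dots,t\}$. For a real number
$r\geq 2$ let $\T_r=\mathbb{R}/r\mathbb{Z}$ be the circle of length $r$, and let
$\|p-q\|$ be the distance between two of its points. We call $p$ and $q$
\emph{far} if $\|p-q\|\geq 1$. A \emph{circular $r$-coloring} of a graph $H$ is a
map $V(H)\to\T_r$ which sends adjacent vertices to far points. The
\emph{circular chromatic number} $\chi_c(H)$, introduced by Vince \cite{V88}, is
the least $r$ for which there is such a coloring. It is monotone under
homomorphisms and, when $H$ has an edge, it is a rational number with
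\begin{equation}\label{eq:basic}
\chi(H)-1<\chi_c(H)\leq\chi(H).
\end{equation}
We call $\chi(H)-\chi_c(H)$ the \emph{gap} of $H$. These facts can be found in
the survey \cite{Z01}.

A half-open arc of length $1$ contains no two far points. This has two
consequences.

\begin{observation}\label{obs:arcs}
An open arc of integer length $\ell$ contains at most $\ell$ pairwise far points.
If a circular coloring maps $H$ into a union of closed arcs of lengths
$\ell_1,\dots,\ell_m$, then $\chi(H)\leq\sum_i(\lfloor\ell_i\rfloor+1)$.
\end{observation}

\subsection{Mycielskians}
The \emph{Mycielskian} $M(G)$ is obtained from $G$ by adding, for each vertex
$v$, a twin $v'$ joined to the neighbors of $v$ in $G$, and then one more vertex
joined to all twins. Mycielski \cite{M55} proved that $\chi(M(G))=\chi(G)+1$. A
homomorphism of $G$ to $H$ induces one of $M(G)$ to $M(H)$. We put $M^0(G)=G$
and $M^t(G)=M(M^{t-1}(G))$.

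It is convenient to record for each vertex the set of steps at which a twin was
taken. Let $u_i$ be the last vertex added at step $i$. The vertices of $M^t(G)$
are then
\begin{itemize}
\item the pairs $(v,S)$ with $v\in V(G)$ and $S\subseteq[t]$, and
\item the pairs $(u_i,S)$ with $i\in[t]$ and $S\subseteq\{i+1,\dots,t\}$, which
we call \emph{roots}.
\end{itemize}
By induction on $t$, two vertices $(z,S)$ and $(z',T)$ are adjacent exactly when
$S\cap T=\emptyset$ and one of the following holds: $zz'\in E(G)$; or $z'=u_i$
with $i\in S$; or $z=u_i$ with $i\in T$. There are $2^t-1$ roots. If $Q$ is a
subgraph of $G$, then $M^t(Q)$ is a subgraph of $M^t(G)$ containing all of them.

\subsection{Known gaps}
The study of $\chi_c(M^t(G))$ was started by Chang, Huang and Zhu \cite{CHZ99}.
They proved that $M(G)$ has gap $0$ whenever $\chi(G)=3$, and that $M^{k-1}(G)$
has gap at least $\frac12$ whenever $\chi(G)=k\geq2$. Huang and Chang \cite{HC99}
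showed that the gap of $M(G)$ can be $0$ while that of $G$ is arbitrarily close
to $1$. Liu \cite{L04} proved that the gap of $M(G)$ is $0$ or $\frac12$ if $G$
has a universal vertex. Fan \cite{F04} and Hajiabolhassan and Zhu \cite{HZ03}
gave further conditions which force gap $0$. We will use one of them.

\begin{theorem}\cite{HZ03}\label{thm:HZ}
If $n\geq 2^t+2$, then $\chi_c(M^t(K_n))=n+t$.
\end{theorem}

Simonyi and Tardos \cite{ST06} proved that the gap is $0$ for every graph of even
chromatic number which is obtained from $K_2$ by generalized Mycielski
constructions. Odd cycles are obtained from $K_2$ by one such construction, so
their result contains the following.

\begin{theorem}\cite{ST06}\label{thm:ST}
If $C$ is an odd cycle and $t$ is odd, then $\chi_c(M^t(C))=t+3$.
\end{theorem}

\subsection{Question of Chang, Huang and Zhu}
The graph $M(K_2)$ is the $5$-cycle, whose gap is $\frac12$. One of the questions
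raised in \cite{CHZ99} is, in our words, whether this is the extreme case.

\begin{problem}\label{prob:CHZ}
Is there a graph $G$ with $\chi_c(M(G))<\chi(M(G))-\frac12$?
\end{problem}

Gaps close to $1$ do occur for generalized Mycielskians, in which the single
layer of twins is replaced by many layers. This was shown by Lam, Lin, Gu and
Song \cite{LLGS03}, and the number of layers grows as the gap approaches $1$. For
the ordinary Mycielskian we know of no earlier example with gap larger than
$\frac12$.

\subsection{In this paper}
We answer Problem~\ref{prob:CHZ} in the affirmative, already for a planar graph
$G$ on $10$ vertices. We then find the optimal lower bound on $\chi_c(M^t(G))$ in
terms of $\chi(G)$ and $t$ for all non-bipartite graphs. It turns out that
Theorem~\ref{thm:ST} is the only obstacle to a gap close to $1$.
Section~\ref{sec:four} treats the case $\chi(G)\geq4$, where a single graph serves
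for all $t$, and Section~\ref{sec:three} treats the case $\chi(G)=3$. In
Section~\ref{sec:exact} we show that every rational number in $[0,1)$ is the gap
of a $t$-th Mycielskian, for every $t$.

\section{Optimal bound for graphs of chromatic number at least four}
\label{sec:four}

For $k\geq4$ and $d\geq2$ let $H_{k,d}$ be the following graph. Take vertices
$x_0,\dots,x_d$ and the edge $x_0x_d$. For each $i\in[d]$ add a new clique on
$k-2$ vertices and join all of it to $x_{i-1}$ and $x_i$. This graph has
$d(k-1)+1$ vertices, and it is planar when $k=4$. It is a chain of $d$ copies of
$K_k$ put together by Haj\'os' construction. That $k$-critical graphs can have
gap close to $1$ goes back to Guichard \cite{G93}. We show that for these graphs
a large gap survives any number of Mycielski steps.

\begin{theorem}\label{thm:four}
For all $k\geq4$, $d\geq2$ and $t\geq0$ we have
\[
\chi(M^t(H_{k,d}))=k+t
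\qquad\text{and}\qquad
\chi_c(M^t(H_{k,d}))\leq k+t-1+\frac1d .
\]
\end{theorem}

In all our colorings the roots $(u_i,S)$ are placed at the point $i$. A map $F$
from the subsets of $[t]$ to $\T_r$ is called a \emph{profile} if $F(S)$ is far
from $i$ whenever $i\in S$. Two profiles $F$ and $F'$ are
\emph{$\lambda$-compatible} if $\|F(S)-F'(T)\|\geq\lambda$ for all disjoint
$S,T\subseteq[t]$.

\begin{lemma}\label{lem:profile}
Let $r\geq t+2$ and $0<\lambda\leq1$. Suppose that each vertex $v$ of $G$ has a
profile $F_v$ with values in $\T_r$, and that adjacent vertices have
$\lambda$-compatible profiles. Then $\chi_c(M^t(G))\leq r/\lambda$.
\end{lemma}

\begin{proof}
Map $(v,S)$ to $F_v(S)$ and $(u_i,T)$ to $i$. Adjacent roots have different
indices, so their images are far. If $(v,S)$ is adjacent to $(u_i,T)$, then
$i\in S$, so their images are far as well. The ends of every other edge are at
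distance at least $\lambda$ by compatibility. Scaling the circle by $1/\lambda$
gives the required coloring.
\end{proof}

We apply the lemma to a wider family of graphs, which is needed again in
Section~\ref{sec:exact}. Let $k\geq4$ and $0<\delta<1$, and let $X$ be a finite
subset of the real interval $[0,k-2+\delta]$. The graph $G(k,\delta,X)$ is built
on the vertex set $X$ in two steps.
\begin{itemize}
\item Join $x,y\in X$ by an edge whenever $|x-y|\geq1$.
\item Whenever $x,y\in X$ and $0<y-x\leq\delta$, add a new clique $Q_{xy}$ on
$k-2$ vertices, and join all of it to $x$ and $y$.
\end{itemize}

\begin{lemma}\label{lem:rotate}
Let $G=G(k,\delta,X)$. For every $t\geq0$ we have
$\chi_c(M^t(G))\leq k+t-1+\delta$. If moreover $X$ contains
$0,\frac1d,\frac2d,\dots,1$ for an integer $d\geq1/\delta$, then $\chi(G)=k$.
\end{lemma}

\begin{proof}
Put $r=k+t-1+\delta$. We find profiles in $\T_r$ which are $1$-compatible along
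the edges of $G$.

For $x\in X$ let $x^*=x+t+1$, and let $F_x$ be constant with value $x^*$. Since
$t+1\leq x^*\leq r$, this point is far from each of $1,\dots,t$. So $F_x$ is a
profile. If $x,y\in X$ are adjacent, then $1\leq|x-y|\leq r-1$, and so $x^*$ and
$y^*$ are far.

Now consider a clique $Q_{xy}$, and let
\[
P=\{y^*+1,\ y^*+2,\ \dots,\ y^*+k+t-2\}\subseteq\T_r .
\]
For $1\leq a\leq k+t-2$, both $a$ and $a+y-x$ lie in $[1,r-1]$. Hence the $k+t-2$
points of $P$ are far from each other, from $y^*$ and from $x^*$.

Let $j\in[t]$. By Observation~\ref{obs:arcs} the open arc $(0,j+1)$ contains at
most $j+1$ points of $P$. As $k\geq4$, the number of points of $P$ outside this
arc is at least
\[
(k+t-2)-(j+1)\ \geq\ t-j+1 .
\]
We can therefore choose distinct points $h_t,h_{t-1},\dots,h_1$ of $P$, in this
order, with $h_j\notin(0,j+1)$. Thus $h_j$ is far from each of $1,\dots,j$.
Assign the remaining $k-2$ points of $P$ bijectively to the vertices of $Q_{xy}$,
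say $p_v$ to $v$, and put
\[
F_v(\emptyset)=p_v,\qquad F_v(S)=h_{\max S}\quad\text{for } S\neq\emptyset .
\]
This is a profile by the choice of the points $h_j$. Its values lie in $P$, so it
is $1$-compatible with $F_x$ and $F_y$. Let $v\neq w$ be vertices of $Q_{xy}$ and
let $S,T$ be disjoint. Then $F_v(S)$ and $F_w(T)$ are different points of $P$,
because disjoint nonempty sets have different maxima. So $F_v$ and $F_w$ are
$1$-compatible. All edges of $G$ have now been checked, and
Lemma~\ref{lem:profile} gives the first claim.

The case $t=0$ together with (\ref{eq:basic}) shows that $\chi(G)\leq k$. In a
proper coloring with $k-1$ colors, each clique $Q_{xy}$ forces $x$ and $y$ to
have the same color. Under the additional assumption, the vertices
$0,\frac1d,\dots,1$ would then all have the same color, although $0$ and $1$ are
adjacent. Hence $\chi(G)=k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:four}}]
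The graph $H_{k,d}$ is $G(k,\frac1d,X)$ for $X=\{0,\frac1d,\dots,1\}$. By
Lemma~\ref{lem:rotate} it is $k$-chromatic and satisfies the stated bound on
$\chi_c$. Each Mycielski step adds one to the chromatic number.
\end{proof}

The smallest case that answers Problem~\ref{prob:CHZ} in this family is $k=4$,
$d=3$ and $t=1$, and it can be checked by hand. Write $\{a_i,b_i\}$ for the
clique joined to $x_{i-1}$ and $x_i$. The following map of $M(H_{4,3})$ to
$\mathbb{Z}_{13}$ puts adjacent vertices at cyclic distance at least $3$:
\[
x_i,x_i'\mapsto i+6,\qquad a_i\mapsto i-1,\qquad b_i\mapsto i+2,\qquad
a_i',b_i'\mapsto i+9,\qquad u_1\mapsto 3 .
\]
So this $5$-chromatic graph on $21$ vertices has circular chromatic number at
most $\frac{13}{3}<\frac92$.

Large cliques are not needed for a large gap.

\begin{corollary}\label{cor:girth}
For all $k\geq4$, $g\geq3$ and $\varepsilon>0$ there is a $k$-chromatic graph $G$
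of girth at least $g$ such that $M^t(G)$ has gap larger than $1-\varepsilon$ for
every $t\geq0$.
\end{corollary}

\begin{proof}
The sparse incomparability lemma of Ne\v set\v ril and R\"odl \cite{NR89} states
that if $H$ has no homomorphism to $K$, then some graph of girth at least $g$
maps to $H$ but not to $K$. Apply it to $H=H_{k,d}$ and $K=K_{k-1}$, where
$d\geq2$ and $d>1/\varepsilon$. The resulting graph $G$ is $k$-chromatic, and
$M^t(G)$ maps to $M^t(H_{k,d})$. The claim follows from Theorem~\ref{thm:four}.
\end{proof}

\section{Optimal bound for graphs of chromatic number three}
\label{sec:three}

When $k=3$ the count in Lemma~\ref{lem:rotate} is short of one point, and
Theorem~\ref{thm:ST} shows that this cannot be repaired for odd $t$. For even $t$
we obtain a large gap from long odd cycles. Along one part of the cycle the
profiles rotate slowly by one unit. Along the other part they return to the start
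through integer values, and the parity of this return decides the parity of the
cycle.

\begin{theorem}\label{thm:three}
Let $t\geq2$ be even, let $m\geq1$, and let $C$ be the cycle of odd length
$2m+t+3$. Then
\[
\chi_c(M^t(C))\leq (t+2)\,\frac{2m}{2m-1}.
\]
\end{theorem}

\begin{proof}
We work in $\T_{t+2}$, with $\eta=\frac1{2m}$ and $\lambda=1-\eta$. For
$\varphi\in[0,1]$ define
\[
A_\varphi(\emptyset)=\varphi,\qquad B_\varphi(\emptyset)=1+\varphi,\qquad
A_\varphi(S)=B_\varphi(S)=\max S+1+\varphi\quad\text{for } S\neq\emptyset .
\]
If $i\in S$, then $\max S+1+\varphi-i$ lies in $[1,t+1]$. So $A_\varphi$ and
$B_\varphi$ are profiles. For $i\in[t+2]$ define
\[
E_i(S)=\begin{cases} i & \text{if } i\notin S,\\
\max S+2 & \text{if } i\in S.\end{cases}
\]
The value $E_i(S)$ always belongs to $[t+2]\setminus S$, so $E_i$ is a profile
too. Note that $E_{t+2}$ is constant.

Give the vertices of $C$, in cyclic order, the $(2m+1)+(t+2)$ profiles
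\[
B_0,\ A_\eta,\ B_{2\eta},\ A_{3\eta},\ \dots,\ A_{1-\eta},\ B_1,\
E_1,\ E_2,\ \dots,\ E_{t+2}.
\]
We check that consecutive profiles are $\lambda$-compatible. Let $S$ and $T$ be
disjoint, so that $\max S\neq\max T$ if both are nonempty.
\begin{itemize}
\item The numbers $A_\varphi(S)-\varphi$ and $B_\psi(T)-\psi$ are distinct
elements of $\{0,\dots,t+1\}$. Hence
$\|A_\varphi(S)-B_\psi(T)\|\geq1-|\varphi-\psi|$, which equals $\lambda$ for
consecutive terms.
\item The value $B_1(S)$ is $2$ or $\max S+2\geq3$, and $E_1(T)$ is $1$ or
$\max T+2\geq3$. These are distinct elements of $[t+2]$.
\item For $i\in[t+1]$, the value $E_i(S)$ is $i$ or $\max S+2\geq i+2$, and
$E_{i+1}(T)$ is $i+1$ or $\max T+2\geq i+3$. These are again distinct elements
of $[t+2]$.
\item Finally $E_{t+2}(S)=t+2$, while $B_0(T)\in[t+1]$.
\end{itemize}
Distinct elements of $[t+2]$ are far in $\T_{t+2}$. So Lemma~\ref{lem:profile}
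applies and gives $\chi_c(M^t(C))\leq(t+2)/\lambda$.
\end{proof}

\begin{corollary}\label{cor:inf}
For all $k\geq3$ and $t\geq1$,
\[
\inf\{\chi_c(M^t(G)) : \chi(G)=k\}=
\begin{cases} k+t & \text{if $k=3$ and $t$ is odd,}\\
k+t-1 & \text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
By (\ref{eq:basic}) all the values lie in $(k+t-1,k+t]$. A $3$-chromatic graph
$G$ contains an odd cycle $C$, and then $M^t(G)$ contains $M^t(C)$. So the first
case follows from Theorem~\ref{thm:ST}. In the second case let $d$ tend to
infinity in Theorem~\ref{thm:four} if $k\geq4$, and let $m$ tend to infinity in
Theorem~\ref{thm:three} if $k=3$.
\end{proof}

If $G$ has no edge, then $M(G)$ is bipartite. If $\chi(G)=2$, then $M(G)$ is
homomorphically equivalent to the $5$-cycle. Hence a $k$-chromatic graph as in
Problem~\ref{prob:CHZ} exists if and only if $k\geq4$.

\section{Exact values}
\label{sec:exact}

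We now choose the set $X$ so that the bound of Lemma~\ref{lem:rotate} is attained.

\begin{theorem}\label{thm:exact}
Let $s\geq1$, let $k\geq3(2^{s+1}-1)$, and let $\delta\in(0,1)$ be rational. There
is a $k$-chromatic graph $G$ such that
\[
\chi_c(M^t(G))=k+t-1+\delta\qquad\text{for } 0\leq t\leq s .
\]
\end{theorem}

As in the work of Fan \cite{F04} and of Hajiabolhassan and Zhu \cite{HZ03} on
universal vertices, we use that few pairwise adjacent vertices can be colored
near a root. Away from the roots, a clique $Q_{xy}$ keeps $x$ and $y$ close
together.

\begin{lemma}\label{lem:near}
Let $Q$ be a clique on $k-2$ vertices of a graph $G$, where $k\geq4$, and let
$x,y$ be two further vertices joined to all of $Q$. Let $c$ be a circular
$r$-coloring of $M^t(G)$, where $r=k+t-1+\gamma$ and $0<\gamma<1$. If
$p=c(x,\emptyset)$ and $q=c(y,\emptyset)$ are both far from the images of all
roots, then $\|p-q\|\leq\gamma$.
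\end{lemma}

\begin{proof}
The subgraph $M^t(Q)$ has chromatic number $k+t-2$. Each of its vertices is mapped
to a point far from both $p$ and $q$. For the roots this is the assumption, and
every other vertex is adjacent to $(x,\emptyset)$ and $(y,\emptyset)$.

Let $\ell=\|p-q\|$. If $\ell\geq2$, then the points far from $p$ and $q$ form two
closed arcs, of lengths $\ell-2$ and $r-\ell-2$. Observation~\ref{obs:arcs} gives
\[
k+t-2\ \leq\ (\lfloor\ell\rfloor-1)+(\lfloor r-\ell\rfloor-1)\ \leq\
\lfloor r\rfloor-2\ =\ k+t-3,
\]
a contradiction. So $\ell<2$, and these points form a single closed arc of length
$r-\ell-2$. Now Observation~\ref{obs:arcs} gives $k+t-2\leq r-\ell-1$, that is,
$\ell\leq\gamma$.
\end{proof}

The second lemma turns closeness and farness into an arbitrary rational bound.

\begin{lemma}\label{lem:drift}
Let $j<d$ be positive integers and $n=j+d$. Let $r\geq3$ and $0<\gamma<1$. Suppose
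that the points $p_0,\dots,p_{n-1}$ of $\T_r$ satisfy
\[
\|p_a-p_b\|\leq\gamma\ \text{ if } |a-b|\leq j,
\qquad
\|p_a-p_b\|\geq1\ \text{ if } |a-b|\geq d .
\]
Then $\gamma\geq j/d$.
\end{lemma}

\begin{proof}
Choose real representatives $q_a$ of the points $p_a$, one after the other, with
$|q_{a+1}-q_a|\leq\gamma$. We claim that $|q_b-q_a|\leq\gamma$ whenever
$0\leq b-a\leq j$. By induction on $b-a$ we may assume that
$|q_b-q_a|\leq2\gamma$. The number $q_b-q_a$ is congruent modulo $r$ to a number
in $[-\gamma,\gamma]$. As $2\gamma<r-\gamma$, it is equal to that number, which
proves the claim.

If $b-a\geq d$, then $|q_b-q_a|\geq1$. Decreasing $a$ by one or increasing $b$ by
one changes $q_b-q_a$ by at most $\gamma$, and so does not change its sign. Thus
all these differences have the sign of $q_{n-1}-q_0$. After a reflection we may
assume that $q_b-q_a\geq1$ whenever $b-a\geq d$.

The map sending $a$ to $a+d$ for $a<j$, and to $a-j$ for $a\geq j$, is a
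permutation of $\{0,\dots,n-1\}$. Therefore
\[
0=\sum_{a=0}^{j-1}(q_{a+d}-q_a)+\sum_{a=j}^{n-1}(q_{a-j}-q_a)\ \geq\ j-d\gamma .
\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}}]
Write $\delta=j/d$ with positive integers $j<d$, and put $m=2^{s+1}-1$. For
$0\leq b<m$ let
\[
Y_b=\Bigl\{\,b(2+\delta)+\frac ad\ :\ a=0,1,\dots,j+d-1\Bigr\},
\]
and let $X$ be the union of these $m$ sets. The largest element of $X$ is less
than
\[
(m-1)(2+\delta)+1+\delta\ \leq\ 3m-2+\delta\ \leq\ k-2+\delta .
\]
So $G=G(k,\delta,X)$ is defined. The set $Y_0$ contains $0,\frac1d,\dots,1$. By
Lemma~\ref{lem:rotate} we have $\chi(G)=k$ and
$\chi_c(M^t(G))\leq k+t-1+\delta$.

Suppose that this inequality is strict for some $t\leq s$. By (\ref{eq:basic}),
$M^t(G)$ then has a circular $r$-coloring $c$ with $r=k+t-1+\gamma$ and
$0<\gamma<\delta$. For $x\in X$ write $c(x)$ for $c(x,\emptyset)$. Say that a root
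$u$ \emph{touches} $Y_b$ if $\|c(u)-c(x)\|<1$ for some $x\in Y_b$.

Points from different sets $Y_b$ differ by more than $1$, so they are adjacent in
$G$. An open arc of length $2$ contains at most two pairwise far points. Hence
each root touches at most two of the sets. There are $2^t-1$ roots and
$2(2^t-1)<m$, so some set $Y_b$ is touched by none.

Let $y_0<\dots<y_{j+d-1}$ be the elements of this set, and put $p_a=c(y_a)$. If
$0<a'-a\leq j$, then $G$ contains the clique $Q_{y_ay_{a'}}$, and
Lemma~\ref{lem:near} gives $\|p_a-p_{a'}\|\leq\gamma$. If $a'-a\geq d$, then $y_a$
and $y_{a'}$ are adjacent, so $p_a$ and $p_{a'}$ are far. Lemma~\ref{lem:drift}
now gives $\gamma\geq j/d=\delta$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:spectrum}
Let $t\geq1$. Every rational number $r\geq6\cdot2^t+t-4$ is equal to
$\chi_c(M^t(G))$ for some graph $G$. In particular, every rational number
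$r\geq9$ is the circular chromatic number of a Mycielskian.
\end{corollary}

\begin{proof}
If $r$ is an integer, then $r-t\geq2^t+2$, and by Theorem~\ref{thm:HZ} we can take
$G=K_{r-t}$. Otherwise $k=\lceil r\rceil-t$ is at least $6\cdot2^t-3$, and we apply
Theorem~\ref{thm:exact} with $s=t$ and $\delta=r-\lfloor r\rfloor$.
\end{proof}

\section{Concluding remarks}

By the remark after Corollary~\ref{cor:inf}, the only circular chromatic numbers
of Mycielskians which are at most $4$ are $2$, $\frac52$ and $4$. From $9$ on,
all rational numbers occur. In between, Theorem~\ref{thm:four} shows that the
values accumulate at each integer from above, but we have not determined all of
them. The proof of Theorem~\ref{thm:exact} needs room on the circle for three of
the sets $Y_b$.

\begin{problem}
Is every rational number between $4$ and $9$ the circular chromatic number of a
Mycielskian?
\end{problem}

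Corollary~\ref{cor:inf} leaves out the case $k=2$. There every graph is
homomorphically equivalent to $K_2$, so the question concerns the classical
triangle-free graphs $M^t(K_2)$. Their gap is $0$ for even $t$ by \cite{ST06}, and
at least $\frac12$ for odd $t$ by \cite{CHZ99}. For odd $t\geq3$ the graph
$M^t(K_2)$ is an even iterate of the $5$-cycle, which is too short for the
rotation in Theorem~\ref{thm:three}.

\begin{problem}
Is the gap of $M^t(K_2)$ equal to $\frac12$ for every odd $t$?
\end{problem}

\end{document}
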